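\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Accessing Iterated Straight-Line Programs in Sub-Log-Squared Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Iterated straight-line programs (ISLPs) are grammars that admit rules $A\to\prod_{i=k_1}^{k_2}B_1^{i^{c_1}}\cdots B_t^{i^{c_t}}$. They can be far smaller than the substring complexity $\delta$ of the text $T[1\dd n]$ they generate. For an ISLP of size $g$, the best known structure of size $O(g)$ extracts a substring of length $\lambda$ in time $O(\lambda+\log^2 n\log\log n)$. Within the same space, we obtain time $O(\lambda+\log^{2-\varepsilon}n+\log^2 n/\log(g\log n))$ for an absolute constant $\varepsilon>0$. This is faster for every $g$, and it lowers the exponent of $\log n$ whenever $g\ge 2^{\log^{\varepsilon}n}$. With $O(g\log n)$ space, the time drops to $O(\lambda+\log^{3/2+o(1)}n)$. As a byproduct, we show that the rank of a Vandermonde matrix over a small prime field can be reduced by a polynomial factor by changing a polynomially small fraction of each row.
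\end{abstract}

\section{Introduction}

Highly repetitive text collections can be stored in a small fraction of their plain size. To compute on them in that space, one must be able to read any part of the text without decompressing the rest. A central question is therefore which measures of repetitiveness are \emph{accessible}, that is, bound the size of a representation with polylogarithmic access time, and how low that time can be \cite{Nav21}.

The question is well understood for straight-line programs (SLPs), the context-free grammars that generate a single text $T[1\dd n]$. An SLP of size $g$ supports access in $O(\log n)$ time and $O(g)$ space \cite{BLRSSW15,GJL21}, and $\Omega(\log n/\log\log n)$ time can be necessary even with $g\log^{O(1)}n$ space \cite{VY13}. Duyster and Kociumaka \cite{DK26} recently found the optimal trade-off in almost all parameter regimes, also for grammars with run-length rules.

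None of those grammars can be smaller than the measure $\delta$, the maximum over $k$ of the number of distinct length-$k$ substrings divided by $k$ \cite{KNP23}. Navarro and Urbina \cite{NU24} went below it with \emph{iterated SLPs (ISLPs)}. For example, $\prod_{i=1}^k\mathtt{a}^i\mathtt{b}$ has an ISLP of constant size, while $\delta=\Omega(\sqrt n)$. Their main theorem gives a structure of size $O(g)$ that extracts $\lambda$ consecutive symbols in time $O(\lambda+\log^2 n\log\log n)$, with $O(\log^2 n\log\log n)$ words of working space. The journal version, with Olivares \cite{NOU25}, gives the same time, and we know of no later improvement.

The extra cost with respect to SLPs comes from polynomials. Positions inside an iteration rule are values of polynomials of degree up to about $\log n$, and a query needs $O(\log n)$ such values. Kedlaya and Umans \cite{KU11} showed how to preprocess a polynomial so that an evaluation reads only a small part of the structure. Their space, however, is superlinear in the \emph{degree}. We can only afford space linear in the \emph{number of terms}, which may be much smaller.

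In this paper we show that an evaluation can skip most of the terms even within that space. We obtain extraction time
\[
O\Big(\lambda+\log^{2-\varepsilon}n+\frac{\log^2 n}{\log(g\log n)}\Big)
\]
in $O(g)$ space, for ISLPs of any degree. The last term is always $O(\log^2 n/\log\log n)$, and it is absorbed by the second when $g\ge2^{\log^\varepsilon n}$, in particular when $g=n^{\Omega(1)}$. We also give faster solutions for low degrees and for $O(g\log n)$ space. The ideal bound would be the $O(\lambda+\log n)$ time of SLPs, in $O(g)$ space and for all degrees. We neither reach it nor rule it out, and our $\varepsilon=1/4000$ is of theoretical interest only.

The main new tool is a bound on matrix rigidity \cite{Val77}: a Vandermonde matrix with $W$ columns, over a prime field of size at most $W^2$, is a matrix of rank $W^{1-\Omega(1)}$ plus a matrix with $W^{1-\Omega(1)}$ nonzeros per row. The closest results are those of Dvir and Liu \cite{DL20} for Fourier matrices and of Bhargava et al.~\cite{BGKM22} for Vandermonde matrices in small characteristic. They change far fewer entries, but reduce the rank only by a subpolynomial factor, which would not lower our exponent.

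\section{Preliminaries}

\subsubsection{Model}
Logarithms are binary, $n$ exceeds a suitable constant, and $w=\lceil\log n\rceil$. We use a RAM with words of $\Theta(w)$ bits and the usual arithmetic, shift and bitwise operations, including multiplication and division. An integer is \emph{short} if it has $O(w)$ bits, so operations on short integers take constant time. Space is measured in words, and $\tO(\cdot)$ hides factors $(\log w)^{O(1)}$. All our query algorithms are deterministic and their times are worst-case. We do not study construction time. We fix the constants
\[
\alpha=1/1200,\qquad \eta=\alpha/3,\qquad \varepsilon=1/4000<\eta .
\]

\subsubsection{Straight-Line Programs}
An SLP has one rule per variable, of the form $A\to\mathtt a$ or $A\to BC$, and no variable can reach itself. We write $|A|$ for the length of the string generated by $A$. The \emph{size} of an SLP is the total length of its right-hand sides, and its \emph{height} is that of its derivation tree.

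\subsubsection{Power Sums}
Let $p_c(x)=\sum_{i=1}^x i^c$, and define rationals $\beta_j$ by $\sum_{j\ge0}\beta_jz^j=z/(1-\exp(-z))$. Then
\begin{equation}\label{eq:faul}
p_c(x)=\sum_{j=1}^{c+1}\frac{c!}{j!}\,\beta_{c+1-j}\,x^j,\qquad
\beta_0=1,\qquad \beta_j=\sum_{i=1}^{j}\frac{(-1)^{i+1}\beta_{j-i}}{(i+1)!}.
\end{equation}
The numbers $j!\beta_j$ are the Bernoulli numbers, and $|\beta_j|\le1$ \cite{GKP94}. By the von Staudt--Clausen theorem, $j!(j+1)!\beta_j$ is an integer \cite{HW08}.

\subsubsection{Other Tools}
We use three more standard facts.
\begin{itemize}
\item The product of the primes up to $y$ is $\exp((1+o(1))y)$ \cite{HW08}.
\item Among the subsets of a $j$-element set, the fraction with size at most $j/2-u$ is at most $\exp(-2u^2/j)$ for $u\ge0$, and so is the fraction with size at least $j/2+u$ (Hoeffding's bound \cite{Hoe63}).
\item For fixed distinct primes whose product $M$ has $N$ bits, a Boolean circuit of size $N\log^{O(1)}N$ recovers any integer in $[0,M)$ from its residues (fast Chinese remaindering \cite[Ch.~10]{GG13}).
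\end{itemize}

\section{Iterated Straight-Line Programs}

\begin{definition}[\cite{NU24}]
An \emph{ISLP} is an SLP that may also contain \emph{iteration rules}
\[
A\to\prod_{i=k_1}^{k_2}B_1^{i^{c_1}}\cdots B_t^{i^{c_t}},
\]
of size $2+2t$, with integers $k_1,k_2\ge1$ and $c_j\ge0$, where no $B_j$ reaches $A$. The index decreases if $k_1>k_2$. The \emph{degree} of the rule is $\max_jc_j$. A \emph{$d$-ISLP} has only rules of degree at most $d$.
\end{definition}

In the derivation tree, the children of $A$ are all the variables of the unfolded product. The following is the only result of Navarro and Urbina that we use without proof. It extends the balancing theorem of Ganardi et al.~\cite{GJL21}.

\begin{lemma}[{\cite[Sec.~5]{NU24}}]\label{lem:bal}
If $T[1\dd n]$ has a $d$-ISLP of size $g$, then it has a $d$-ISLP of size $O(g)$ and height $O(\log n)$.
\end{lemma}

We assume from now on that this lemma has been applied. When discussing one iteration rule, $d$ denotes its degree, $m=|k_2-k_1|+1$ its number of \emph{blocks} (one per value of $i$), and $K=\max(k_1,k_2)\ge m$. If $K=1$, we set all the exponents to zero. If all the exponents are zero, we set $k_1=1$ and $k_2=m$. We also remove, by substitution, the rules that unfold to a single variable. None of this increases the size, degree or height, and afterwards
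\begin{equation}\label{eq:size}
K^d\le n,\qquad K\le n,\qquad d\le w .
\end{equation}

As in \cite{NU24}, we describe the lengths inside the rule by the polynomials
\[
f_r(i)=\sum_{j=1}^r|B_j|\,i^{c_j}\quad(0\le r\le t),\qquad
F(x)=\sum_{i=1}^xf_t(i)=\sum_{j=1}^t|B_j|\,p_{c_j}(x).
\]
The $j$-th \emph{boundary} of the rule, for $0\le j\le m$, is the total length of its first $j$ blocks. It equals $F(k_1+j-1)-F(k_1-1)$ if $k_1\le k_2$, and $F(k_1)-F(k_1-j)$ otherwise. Thus $F$ is only needed on $[0\dd K]$, where $0\le F(x)\le n^2$.

\begin{lemma}\label{lem:int}
If $m>d^{1/3}$, then $d\log(d+1)\le3w$, the integer $\Lambda=d!\,((d+1)!)^2$ is short, and $\Lambda F$ has degree $d+1$ and short integer coefficients.
\end{lemma}
\begin{proof}
We have $d+1\le m^3\le K^3$, so $d\log(d+1)\le3d\log K\le3w$ by (\ref{eq:size}). Hence $\Lambda$ is short. Write $f_t(i)=\sum_cs_ci^c$, where $0\le s_c\le n$. By (\ref{eq:faul}), $F$ has no constant term, and its coefficient of $x^j$, for $1\le j\le d+1$, is
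\begin{equation}\label{eq:conv}
\frac1{j!}\sum_{c=j-1}^{d}(s_c\,c!)\,\beta_{c+1-j}.
\end{equation}
The claim follows because $d!(d+1)!\beta_i$ is a short integer for all $i\le d$. \qed
\end{proof}

\section{Accessing ISLPs}

This section proves the following results.

\begin{theorem}\label{thm:main}
Let $T[1\dd n]$ be generated by an ISLP of size $g$ and any degree. There is a data structure of $O(g)$ words that extracts any substring of $T$ of length $\lambda$ in time
\[
O\Big(\lambda+\log^{2-\varepsilon}n+\frac{\log^2 n}{\log(g\log n)}\Big),\qquad\varepsilon=1/4000,
\]
using $O(\log n)$ words of working space.
\end{theorem}

\begin{theorem}\label{thm:more}
If $T[1\dd n]$ is generated by a $d$-ISLP of size $g$, then any substring of length $\lambda$ can also be extracted
\begin{enumerate}
\item[(a)] in time $O(\lambda+(d+1)\log n)$, with $O(g)$ words; or
\item[(b)] in time $O(\lambda+\log^{3/2}n\,(\log\log n)^{O(1)})$, with $O(g\log n)$ words.
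\end{enumerate}
\end{theorem}

Part (a) improves on the time $O(\lambda+d\log d\log n+d^2\log d)$ given in \cite{NU24}. Theorem~\ref{thm:main} and part (b) rest on the next lemma, which we prove in Section~\ref{sec:poly}.

\begin{lemma}\label{lem:eval}
Let $P$ be a polynomial of degree at most $d$ with $s\ge1$ nonzero coefficients, all of them short positive integers. Let $b\ge1$ be an integer with $(d+1)b=O(w)$. Then $P$ can be stored so that $P(x)$ is computed, for any integer $0\le x<2^b$,
\begin{enumerate}
\item[(a)] in time $\tO(w^{1-\alpha})$, using $O(s)$ words and a shared table of $O(w^{3/2})$ words that depends only on $w$; or
\item[(b)] in time $\tO(\sqrt w)$, using $O(w)$ words.
\end{enumerate}
The working space is $O(w)$ words.
\end{lemma}

By (\ref{eq:size}), the condition on $b$ holds for $b=\lceil\log(K+1)\rceil$ and any polynomial whose degree exceeds that of the rule by at most one. We always use this $b$.

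\subsection{Direct Access and Extraction}

We say that a structure for an iteration rule has \emph{cost} $\tau$ if, on each visit to the rule, it computes
\begin{itemize}
\item any value $f_r(i)$, with $i$ between $k_1$ and $k_2$, in time $O(\tau)$; and
\item any $O(1+\log m)$ adaptively chosen boundaries in total time $O(\tau(1+\log m))$.
\end{itemize}
The following reduction uses the telescoping argument of \cite{NU24}, with a weighted search tree \cite{Meh75} inside the blocks.

\begin{lemma}\label{lem:access}
If every iteration rule of a $d$-ISLP has a structure of cost $\tau\ge\log(d+2)$, then with $O(g)$ further words we can extract any substring of length $\lambda$ in time $O(\lambda+\tau\log n)$.
\end{lemma}
\begin{proof}
We store $|A|$ for every variable $A$. For each iteration rule we also store a binary search tree on $[1\dd t]$, where $r$ has weight $|B_r|$ and the root of every subtree is a weighted median of its range. Index $r$ then has depth at most $\log(\sum_j|B_j|/|B_r|)$.

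We first descend to the initial symbol of the substring. Binary rules take constant time. Suppose we seek offset $l$ in an iteration rule $A$. A binary search on the boundaries finds the block $i$ containing $l$ and the offset $l'$ inside it. We then search the tree for the index $r$ with $f_{r-1}(i)<l'\le f_r(i)$, computing these two values at each node. We continue in $B_r$ with offset $1+((l'-f_{r-1}(i)-1)\bmod|B_r|)$. Since $|A|\ge m\sum_j|B_j|$, the visit takes time
\[
O\Big(\tau\Big(1+\log m+\log\frac{\sum_j|B_j|}{|B_r|}\Big)\Big)=O\Big(\tau\Big(1+\log\frac{|A|}{|B_r|}\Big)\Big).
\]
The height is $O(\log n)$ and the logarithms telescope, so the descent takes time $O(\tau\log n)$.

We then traverse the derivation tree from left to right until $\lambda$ symbols are output. For each iteration rule on the stack we keep $i$, $r$ and the number of remaining copies of $B_r$. There are no unary chains, so we visit $O(\lambda+\log n)$ nodes. On entering a run of copies of $B_r$ we compute its length $i^{c_r}$. This takes constant time if $i=1$, and $O(\log(c_r+2))=O(i^{c_r})$ time by repeated squaring otherwise. If the run is traversed completely, we charge this time to its copies. At most two runs per level are traversed partially, and they cost $O(\log(d+2))$ each. \qed
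\end{proof}

\subsection{Data Structures for Arbitrary Rules}

We begin with a structure that is fast when the rule has few blocks.

\begin{lemma}\label{lem:few}
Every iteration rule has a structure of $O(t)$ words and cost $m^2\log(d+2)$.
\end{lemma}
\begin{proof}
Store $f_r(i)$ for all $m$ values of $i$ and every positive $r$ divisible by $m$. These are at most $t$ values. Any other $f_r(i)$ is obtained by adding fewer than $m$ terms, each computed in $O(\log(d+2))$ time. A boundary is a sum of at most $m$ values $f_t(i)$. \qed
\end{proof}

In general, the difficulty is that $F$ may have $d+1$ nonzero coefficients even when $t=1$, so we cannot store them. We rebuild them on each visit.

\begin{lemma}\label{lem:gen}
Every iteration rule has a structure of $O(t)$ words and cost $d+1$. If these structures are used for rules of degree at most $d_0$, a query spends $O(d_0^2+1)$ additional time, once.
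\end{lemma}
\begin{proof}
If $m\le d^{1/3}$ we use Lemma~\ref{lem:few}, so assume $m>d^{1/3}$. We store the $d+1$ coefficients of $f_r$ for every positive $r$ divisible by $d+1$, in $O(t)$ words. The coefficients of any $f_r$ are obtained by adding at most $d$ terms to a stored polynomial. Horner's rule then gives $f_r(i)$, all in $O(d+1)$ time.

Let $d_*\le d_0$ be the largest degree of a rule handled in this way. By Lemma~\ref{lem:int}, $(d_*+1)!$ is short. The query starts by computing the factorials up to $(d_*+1)!$ and the short integers $d_*!(d_*+1)!\beta_j$, for $j\le d_*$. With the recurrence in (\ref{eq:faul}), this takes $O(d_*^2+1)$ time.

On visiting the rule we obtain the coefficients $s_c$ of $f_t$. After scaling by $d_*!(d_*+1)!$, the sums in (\ref{eq:conv}) form one convolution of two sequences of $d+1$ short integers. We compute it with the fast Fourier transform modulo $2^N+1$, where $N=\Theta(w)$ is a sufficiently large power of two. In this ring, $2$ is a principal root of unity of order $2N\ge4d+2$ \cite[Ch.~8]{GG13} and operations take constant time. We thus get the coefficients of $d_*!((d_*+1)!)^2F$ in time $O((d+1)\log(d+2))=O((d+1)(1+\log m))$. Each boundary then takes $O(d+1)$ time by Horner's rule. \qed
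\end{proof}

\subsection{Data Structures for Small Indices}

If $K$ is large, then $d\le w/\log K$ is small and Lemma~\ref{lem:gen} is fast. We now handle small $K$. For $U\le2^{w^\eta}$, the \emph{$U$-table} consists of the shared table of Lemma~\ref{lem:eval}(a) and of all the values $p_c(x)$ with $x\le U$, $c\le w$ and $x^c\le n$. It takes $O(Uw+w^{3/2})$ words and depends only on $n$ and $U$.

\begin{lemma}\label{lem:fast}
Given the $U$-table, every iteration rule with $w^{1/3}<m\le K\le U$ has a structure of $O(t)$ words and cost $\tO(w^{1-\eta})$.
\end{lemma}
\begin{proof}
\emph{Computing $f_r(i)$.} We store with Lemma~\ref{lem:eval}(a) the polynomial $f_r$ for every positive $r$ divisible by $w$. Each has at most $w+1$ coefficients, so they take $O(t)$ words in total. We cut the terms between consecutive samples, and those after the last one, into groups of at most $\Delta=\lceil w^{1-\alpha/2}\rceil$ consecutive terms, all but the last in each stretch being full. We store the sum of each group with Lemma~\ref{lem:eval}(a). As the space is linear in the number of terms, this takes $O(t)$ words as well.

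Any $f_r$ is the sum of at most one sampled polynomial, $O(w^{\alpha/2})$ groups, and fewer than $\Delta$ single terms. It is therefore evaluated in time $\tO(w^{1-\alpha/2})$.

\emph{Computing $F(x)$.} If $t\le w^{1-\eta}$, we compute $F(x)=\sum_j|B_j|p_{c_j}(x)$ from the $U$-table in time $O(t)$. Otherwise we can afford $O(w^{1-\eta})$ words. We use them to store $f_t$ with Lemma~\ref{lem:eval}(a), and to store samples of $F$ modulo prime powers. Expansions modulo prime powers are used for related purposes in \cite{Har14,BGGKU22}.

Since $m>w^{1/3}\ge d^{1/3}$, Lemma~\ref{lem:int} applies. Let $y=\lceil w^{3/4}\rceil$ and $\Gamma=\lceil w^{2\eta}\rceil$, and let $p$ range over the primes in $(y,2y]$. Their product is $2^{\Theta(y)}$. So there is an exponent $e=O(w^{1/4})$ for which $\prod_pp^e$ is short and exceeds $\Lambda F(K)$. For each $p$ and each multiple $a$ of $\Gamma$ in $[0,p)$, let $\psi_{p,a}(z)$ be the polynomial $\Lambda F(a+pz)$ with its coefficients reduced to $[0,p^e)$. Before the reduction, the coefficient of $z^j$ is divisible by $p^j$. Hence $\psi_{p,a}$ has degree less than $e$.

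Let $Z$ be the least power of two above $e(2yK)^e+K$. As $\log K\le w^\eta$, it has $O(ew^\eta)$ bits. We store the integer $\psi_{p,a}(Z)<Z^e$, which has $O(e^2w^\eta)=O(w^{1/2+\eta})$ bits. For $0\le z\le K$ we have $0\le\psi_{p,a}(z)<Z-z$, and so
\[
\psi_{p,a}(z)=\psi_{p,a}(Z)\bmod(Z-z)
\]
is computed in constant time. There are $O(y^2/\Gamma)$ pairs $(p,a)$. Packed together, their integers take $O(w^{2-\eta})$ bits, that is, $O(w^{1-\eta})$ words. The moduli $p^e$ and their Chinese remainder coefficients take $O(y)$ more words.

Given $x\in[0\dd K]$, we first compute $F(x)-F(x-j)=f_t(x)+\dots+f_t(x-j+1)$ for all $0\le j\le\min(x,\Gamma)$. This takes at most $\Gamma$ evaluations of $f_t$, and time $\tO(w^{2\eta+1-\alpha})=\tO(w^{1-\eta})$. For each $p$, set $z=\lfloor x/p\rfloor$, $j=(x\bmod p)\bmod\Gamma$ and $a=(x\bmod p)-j$. Then $x-j=a+pz$, and
\[
\Lambda F(x)\equiv\psi_{p,a}(z)+\Lambda\,(F(x)-F(x-j))\pmod{p^e}.
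\]
Chinese remaindering now gives $\Lambda F(x)$ with $O(y)$ operations on short integers. A boundary needs two values of $F$. \qed
\end{proof}

\subsection{Putting the Structures Together}

\begin{proof}[of Theorem~\ref{thm:main}]
If $g\ge w^4$, we set $U=\lfloor\min(g/w,2^{w^\eta})\rfloor$ and store the $U$-table, in $O(g)$ words. Otherwise we set $U=0$ and store no table. Each iteration rule falls into one of three cases.
\begin{enumerate}
\item If $m\le w^{1/3}$, Lemma~\ref{lem:few} gives cost $\tO(w^{2/3})$.
\item If $m>w^{1/3}$ and $K\le U$, Lemma~\ref{lem:fast} gives cost $\tO(w^{1-\eta})$.
\item Otherwise $K>\max(U,w^{1/3})$, and we use Lemma~\ref{lem:gen}. If $g<w^4$, then $w^{1/3}>(gw)^{1/15}$. If $g\ge w^4$, then $g/w\ge(gw)^{3/5}$. In both situations $\log K=\Omega(\min(w^\eta,\log(gw)))$, so by (\ref{eq:size}) the degree is at most some $d_0=O(w^{1-\eta}+w/\log(gw))$ with $d_0\le w$.
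\end{enumerate}
All the structures add up to $O(g)$ words. Since $\varepsilon<\eta$, they have cost $\tau=O(w^{1-\varepsilon}+w/\log(gw))$, and the extra time $O(d_0^2+1)$ is $O(\tau w)$. Lemma~\ref{lem:access} gives the claimed time. The stack and each of the evaluation procedures use $O(w)$ words of working space. \qed
\end{proof}

The third term of the bound arises only because a small $g$ cannot pay for the $U$-table. If a table of $2^{O(\log^\eta n)}$ words depending only on $n$ is available, the same proof with $U=\lfloor2^{w^\eta}\rfloor$ gives time $O(\lambda+\log^{2-\varepsilon}n)$ for \emph{every} $g$.

\begin{proof}[of Theorem~\ref{thm:more}]
For (a), apply Lemmas~\ref{lem:gen} and~\ref{lem:access}, recalling that no rule has degree above $w$. For (b), store every $f_r$ with Lemma~\ref{lem:eval}(b), in $O(tw)$ words per rule. If $m\le w$, store all the boundaries. Otherwise Lemma~\ref{lem:int} applies. We then write $\Lambda F$ as the difference of two polynomials with nonnegative short coefficients, and store both with Lemma~\ref{lem:eval}(b). Every rule has cost $\tO(\sqrt w)$, and Lemma~\ref{lem:access} concludes. \qed
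\end{proof}

\section{Evaluating Polynomials in Linear Space}\label{sec:poly}

It remains to prove Lemma~\ref{lem:eval}. We first show that, modulo a small prime, the value of a polynomial is determined by a few precomputed values and a few of its coefficients. We then apply this to many pieces of $P$ at once, using word parallelism.

\subsection{Decomposing Vandermonde Matrices}

\begin{theorem}\label{thm:rigid}
Let $W=2^k$ with $k$ sufficiently large, and let $p\le W^2$ be a prime. Let $V_p$ be the matrix over $\F_p$ with entries $x^c$, for $x\in\F_p$ and $0\le c<W$ (where $0^0=1$). Then $V_p$ is the sum of a matrix of rank at most $W^{1-1/600}$ and a matrix with at most $W^{1-1/600}$ nonzeros per row.
\end{theorem}

The proof builds on three known ideas. Passing to a multivariate polynomial is as in \cite{KU11}. Shrinking the set of evaluation points by repeated interpolation with multiplicities along curves is as in \cite{BGKM22}, where subfields play the role of our small integers. Treating separately the sets whose size is far from $k/2$ is as in Alman and Williams \cite{AW17}.

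\begin{proof}
If $p\le k$, then $V_p$ has rank at most $k$, so assume $p>k$. We identify each $c<W$ with the set $C\subseteq[1\dd k]$ of the positions of its one-bits, and regard the rows of $V_p$ as linear forms in variables $a_C$. For $H\subseteq[1\dd k]$ and $y\in\F_p^k$, define the linear form
\[
\partial_H(y)=\sum_{C\supseteq H}a_C\prod_{j\in C\setminus H}y_j .
\]
It does not depend on the $y_j$ with $j\in H$. Row $x$ of $V_p$ is $\partial_\emptyset(x,x^2,x^4,\dots,x^{2^{k-1}})$. Expanding the products gives
\begin{equation}\label{eq:taylor}
\partial_H(y+z)=\sum_{H'\subseteq[1\dd k]\setminus H}\partial_{H\cup H'}(y)\prod_{j\in H'}z_j .
\end{equation}

We use Hermite interpolation in the following form. For $Q\le p$, the value at any point of a univariate polynomial of degree at most $N$ is a linear combination of its Taylor coefficients of orders at most $N/Q$ at the nodes $0,\dots,Q-1$. The multipliers do not depend on the polynomial. This holds because if all those Taylor coefficients vanish, the polynomial has $Q(\lfloor N/Q\rfloor+1)>N$ roots with multiplicity, and so it is zero.

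We fix a row $x$ and rewrite it in three steps. All the asymptotic estimates are uniform in $x$ and $p$.

\smallskip\noindent\emph{Step 1: reducing the number of distinct coordinates.}
Say that $\partial_H(y)$ has \emph{range} $q$ if every $y_j$ is the residue of an integer in $[0,q)$. Let $Q=\lceil k^{1/4}\rceil$. Given a form of range $q$, put $M=\lceil\sqrt q\rceil$ and write $y=u+Mv$ with $0\le u_j,v_j<M$. The polynomial $z\mapsto\partial_H(u+zv)$ has degree at most $k$, and its value at $M$ is $\partial_H(y)$. By Hermite interpolation and (\ref{eq:taylor}), $\partial_H(y)$ is in the span of the forms
\[
\partial_{H\cup H'}(u+\theta v),\qquad 0\le\theta<Q,\quad|H'|\le k/Q .
\]
There are at most $Q(k+1)^{k/Q}$ of them, and they have range $QM\le2Q\sqrt q$.

We start with row $x$, which has range $p\le2^{2k}$, and apply this to all the current forms for $\lceil\log(2k)\rceil$ rounds. Each round replaces $q/(4Q^2)$ by at most its square root. Thus row $x$ is in the span of $2^{O(k^{3/4}\log^2k)}=2^{o(k)}$ forms $\partial_H(y)$ with range $q=8Q^2=O(\sqrt k)$ and $|H|=O(k^{3/4}\log k)=o(k)$.

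\smallskip\noindent\emph{Step 2: moving to four fixed points.}
Take one of these forms. Partition $[1\dd k]\setminus H$ into at most $q$ groups $G$ on which $y$ is constant. Replace the common value of each group by an indeterminate $z_G$. The resulting polynomial has degree at most $|G|$ in $z_G$. Apply Hermite interpolation with four nodes to each indeterminate in turn. By (\ref{eq:taylor}), $\partial_H(y)$ is in the span of forms $\partial_{H\cup H'}(y')$ such that, for every group $G$, the vector $y'$ has a constant value $\theta_G\in\{0,1,2,3\}$ on $G$, and $|H'\cap G|\le|G|/4$.

For each such form there is a value $\theta$ for which the union $J$ of the groups with $\theta_G=\theta$ has $|J|\ge(k-|H|)/4$. Let $\mathbf 1=(1,\dots,1)$, and expand the form around $\theta\mathbf 1$ using (\ref{eq:taylor}). Since $y'-\theta\mathbf 1$ vanishes on $J$, the only forms $\partial_S(\theta\mathbf 1)$ that appear have $S\cap J=H'\cap J$, and so $|S\cap J|\le|J|/4$.

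Each form from Step 1 gives rise to at most $2^q=2^{o(k)}$ sets $J$. Hence there is a family $\mathcal J_x$ of $2^{o(k)}$ sets, each of size at least $(1/4-o(1))k$, such that row $x$ is in the span of the forms
\begin{equation}\label{eq:forms}
\partial_S(\theta\mathbf 1)\quad\text{with }0\le\theta\le3\text{ and }|S\cap J|\le|J|/4\text{ for some }J\in\mathcal J_x .
\end{equation}

\smallskip\noindent\emph{Step 3: separating the two parts.}
Let $\mathcal L$ be the span of all the forms $\partial_S(\theta\mathbf 1)$ with $0\le\theta\le3$ and $|S|\le k/2-k/40$. It does not depend on $x$. By Hoeffding's bound, $\dim\mathcal L\le4\cdot2^k\exp(-k/800)$.

Now take a form in (\ref{eq:forms}) with $|S|>k/2-k/40$. It involves only variables $a_C$ with $C\supseteq S$. At most $2^k\exp(-k/800)$ sets have $|C|\ge k/2+k/40$. Any other $C\supseteq S$ has $|C\setminus S|\le k/20$, and therefore
\[
|C\cap J|\le\frac{|J|}4+\frac k{20}=\frac{|J|}2-\Big(\frac{|J|}4-\frac k{20}\Big).
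\]
For a fixed $J$, Hoeffding's bound shows that at most $2^k\exp(-2(|J|/4-k/20)^2/|J|)$ sets $C$ satisfy this. The function $2(j/4-k/20)^2/j$ increases for $j\ge k/5$ and equals $k/800$ at $j=k/4$. So the count is at most $2^k\exp(-k/800+o(k))$, and this remains true after taking the union over $\mathcal J_x$.

Thus every row of $V_p$ is an element of $\mathcal L$ plus a form involving at most $2^k\exp(-k/800+o(k))$ variables. The theorem follows because $1/(800\ln2)>1/600$. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:eval}}

Let $W$ be the least power of two with $W\ge\sqrt w$. The plain list of the terms of $P$ takes $O(s)$ words and evaluates $P$ in time $O(s\log w)$. This proves both parts if $b>W$, since then $s\le d+1=O(\sqrt w)$. It also proves (a) if $s\le w^{1-\alpha}$. We may therefore assume $b\le W$, and for (a) it suffices to use $O(s+w^{1-\alpha})$ words.

\subsubsection{Cutting the Polynomial}
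Let $P(x)=\sum_ca_cx^c$ and $D=\lfloor W/b\rfloor$. Write each coefficient in base $2^W$, as $a_c=\sum_va_{c,v}2^{vW}$. The number of digits is $O(w/W)=O(W)$. Since $D\ge W/(2b)$, we also have $\lceil(d+1)/D\rceil=O(W)$. Let $E=O(W)$ be a power of two bounding both numbers. Padding with zeros, we define for $0\le u,v<E$
\[
P_{u,v}(x)=\sum_{\rho<D}a_{uD+\rho,v}\,x^\rho,\qquad\text{so that}\qquad P(x)=\sum_{u<E}x^{uD}\sum_{v<E}2^{vW}P_{u,v}(x).
\]
For $0\le x<2^b$ we have $0\le P_{u,v}(x)<2^W2^{bD}\le2^{2W}$. Let $p$ range over the primes up to $2W$. Their product exceeds $2^{2W}$, so the residues $P_{u,v}(x)\bmod p$ determine $P_{u,v}(x)$. Note that $\sum_p\lceil\log p\rceil=O(W)$.

We call each pair $(u,v)$ a \emph{lane}, and order the lanes lexicographically. A \emph{plane} is a string with one bit per lane. It has $E^2=O(w)$ bits, so it fits in $O(1)$ words. One residue modulo $p$ for every lane takes $\lceil\log p\rceil$ planes. With bitwise operations, a Boolean circuit is run on all the lanes simultaneously in constant time per gate.

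\subsubsection{From the Residues to the Value}
Suppose we have the planes of $P_{u,v}(x)\bmod p$ for all $p$. We run a stored Chinese remaindering circuit of size $\tO(W)$, and obtain $2W$ planes holding the bits of the values $P_{u,v}(x)$.

The $W$ low-order planes form a $W\times E^2$ bit matrix, which we transpose. As both dimensions are powers of two, this permutes the $O(\log w)$ bits of the index of each entry. Exchanging two index bits takes $O(1)$ masked shifts or moves per plane, so the transposition takes time $O(W\log w)$. Afterwards, for each $u$, the short integer $\sum_v2^{vW}(P_{u,v}(x)\bmod2^W)$ occupies $EW$ consecutive bits. Doing the same with the high-order planes gives $\sum_v2^{vW}\lfloor P_{u,v}(x)/2^W\rfloor$.

Hence each sum $\sum_v2^{vW}P_{u,v}(x)$ is found in constant time, and Horner's rule in $x^D$ yields $P(x)$. The whole phase takes $\tO(W)$ time and space. It remains to obtain the residues.

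\subsubsection{Part (b)}
In the spirit of \cite{KU11}, we store the planes of $P_{u,v}(y)\bmod p$ for every $p$ and every $0\le y<p$. These are $O(W^2)=O(w)$ planes. A query fetches those with $y=x\bmod p$, in time $O(W)$.

\subsubsection{Part (a)}
Let $R=W^{1-1/600}$, so that $RW=O(w^{1-\alpha})$. By Theorem~\ref{thm:rigid} we can write $V_p=X_pY_p+S_p$, where $Y_p$ has at most $R$ rows and $S_p$ has at most $R$ nonzeros per row. The shared table holds $X_p$ and the lists of nonzeros of the rows of $S_p$, for all $p$, in $O(W^3)=O(w^{3/2})$ words.

Let $\mathbf a_{u,v}$ be the coefficient vector of $P_{u,v}$, padded with zeros to length $W\ge D$. We store two kinds of planes.
\begin{enumerate}
\item The planes of the entries of $Y_p\mathbf a_{u,v}\bmod p$, for all $p$. There are $O(RW)=O(w^{1-\alpha})$ of them.
\item For each $\rho<D$, the $O(W)$ planes of $a_{uD+\rho,v}\bmod p$, for all $p$, in compressed form. Let $s_\rho$ be the number of $u$ with $a_{uD+\rho}\ne0$. These planes are zero outside the $s_\rho E$ lanes with such a $u$. We delete the other positions and concatenate the resulting strings, which all have the same length. Since $\sum_\rho s_\rho=s$, this takes $O(sEW)=O(sw)$ bits in total, plus $O(W)$ words to locate the strings.
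\end{enumerate}

A compressed plane is restored in time $O(\log w)$ by a standard method \cite[Ch.~7]{War13}. Its $i$-th bit must move by some distance $\ell_i$, which is nondecreasing in $i$ and depends only on $\rho$ and $i$. For decreasing $j$, one masked shift moves by $2^j$ the bits whose distance has its $j$-th binary digit set. After that shift, bit $i$ is at position $i+2^j\lfloor\ell_i/2^j\rfloor$. This is strictly increasing in $i$, so no bits collide. The masks take $O(D\log w)$ words. The total space is thus $O(s+w^{1-\alpha})$.

At query time we take, for each $p$, row $x\bmod p$ of the identity
\[
V_p\mathbf a_{u,v}=X_p(Y_p\mathbf a_{u,v})+S_p\mathbf a_{u,v}.
\]
It expresses $P_{u,v}(x)\bmod p$ as a sum of at most $2R$ products of a scalar and a stored residue. The scalars, and the choice of stored residues, are the same for all the lanes. For each product we fetch, and restore if needed, $\lceil\log p\rceil$ planes. We then run a circuit of size $O(\log^2p)$ that multiplies and accumulates modulo $p$. Over all the primes, the time is $\tO(RW)=\tO(w^{1-\alpha})$.

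In both parts the working space is $\tO(W)=O(w)$ words. \qed

\section{Conclusions}

We have shown that ISLPs of any degree can be accessed in $o(\log^2n)$ time within space proportional to their size $g$, and in $O(\log^{2-\varepsilon}n)$ time when $g\ge2^{\log^\varepsilon n}$. A logarithmic factor of extra space brings the exponent down to $3/2+o(1)$. The saving in linear space comes from a low-rank plus sparse decomposition of Vandermonde matrices, which lets us evaluate a polynomial from a small fraction of its terms.

Two questions remain open. The first is whether the term $\log^2n/\log(g\log n)$ can be removed for very small grammars; in our solution it comes only from computing power sums without a table. The second is whether $O(\log n)$ time is possible in $O(g)$ space for unbounded degree. We know of no lower bound for ISLPs beyond those inherited from SLPs \cite{VY13,DK26}.

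\end{document}
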